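\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ka}{K{\"a}hler }

\title[Schur's theorem and integrability of almost K\"ahler 4-manifolds]{Schur's theorem and integrability for almost K\"ahler 4-manifolds of pointwise constant Hermitian holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit almost K\"ahler 4-manifold whose Hermitian holomorphic sectional curvature is pointwise constant but not constant. This answers a question of Lejmi and Upmeier. The example has closed first Hermitian Ricci form. We prove that a compact almost K\"ahler 4-manifold of pointwise constant Hermitian holomorphic sectional curvature is K\"ahler if this form is closed, or if the Hermitian scalar curvature or the star-scalar curvature is constant. No assumption is made on the sign of the curvature or on the topology.
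\end{abstract}

\maketitle

\section{Introduction}

An {\it almost \ka structure} $(g,J,\Om)$ consists of a Riemannian metric $g$ and an orthogonal almost complex structure $J$ for which $\Om=g(J\cdot,\cdot)$ is closed. It is {\it strictly} almost \ka when $J$ is not integrable. In that case the Levi-Civita connection $D^g$ does not preserve $J$, and differs from the {\it canonical Hermitian connection}
$$\na=D^g-\tfrac12 J(D^gJ).$$
Each of the two connections has its own holomorphic sectional curvature. That of $\na$ is called {\it Hermitian}. It is {\it pointwise constant} if it takes the same value $H(x)$ on all complex lines in $T_xM$, for every $x$.

On a connected \ka manifold of complex dimension at least two, Schur's theorem says that $H$ is then constant, so that the manifold is a complex space form. Gray and Vanhecke \cite{GV} asked what remains of this picture for wider classes of almost Hermitian manifolds. Compact Hermitian surfaces were treated in \cite{BG,ADM}. For almost \ka 4-manifolds and the Levi-Civita connection, Sato \cite{Sato} found a non-compact counterexample to Schur's theorem.

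The Hermitian connection was taken up by Lejmi and Upmeier \cite{LU}. They showed that an almost \ka 4-manifold with pointwise constant $H$ is self-dual. Using Seiberg--Witten theory, they proved that a compact one is \ka if $H\ge0$ (see also \cite{Kim}). For $H<0$ they reached the same conclusion when the Ricci tensor is $J$-invariant. They also reached it when $H$ and one of the scalar curvatures are both constant and $5\chi+6\sigma\neq0$. Lejmi and Vezzoni \cite{LV} ruled out left-invariant strictly almost \ka examples on 4-dimensional Lie groups.

Among the open problems closing \cite{LU} is whether Schur's theorem holds in this setting: can the Hermitian holomorphic sectional curvature of an almost \ka manifold be pointwise constant without being constant? Our first result shows that it can. Below, the {\it first Hermitian Ricci form} $\rho$ is the $(1,1)$-part of the Chern form of $\na$, and the {\it Hermitian scalar curvature} $s_C$ is its trace.

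\begin{theo}\label{thm1}
On ${\mathbb C}^*\times{\mathbb C}=\{(\zeta,w)\}$ consider
\begin{equation}\label{ex}
g=|d\zeta|^2+|\zeta|^{8}|dw|^2,\qquad \Om=\re(\zeta^4\,d\zeta\wedge dw).
\end{equation}
Then:
\begin{enumerate}
\item[\rm(i)] $(g,\Om)$ is a strictly almost \ka structure whose Hermitian holomorphic sectional curvature is pointwise constant, with $H=-12/|\zeta|^2$;
\item[\rm(ii)] $g$ is locally conformally flat and $\rho$ is closed.
\end{enumerate}
\end{theo}

The metric (\ref{ex}) is incomplete, and Lejmi and Upmeier go on to ask about compact examples. We show that none shares with (\ref{ex}) the property $d\rho=0$, and we exclude several other natural classes. We write $s^*$ for the star-scalar curvature, and $W_3^+$ for the part of the Weyl tensor $W$ which is a section of the square of the canonical bundle.

\begin{theo}\label{thm2}
Let $(M,g,J,\Om)$ be a compact connected almost \ka 4-manifold of pointwise constant Hermitian holomorphic sectional curvature $H$. Suppose that one of the following holds:
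\begin{enumerate}
\item[\rm(i)] $\rho$ is closed; this is so, in particular, if $\Om$ is an eigenform of $W$;
\item[\rm(ii)] $s_C$ is constant;
\item[\rm(iii)] $s^*$ is constant;
\item[\rm(iv)] $H$ is constant and $W_3^+=0$.
\end{enumerate}
Then $J$ is integrable, so that $M$ is a complex space form.
\end{theo}

The function $H$ may be negative or change sign, and the Ricci tensor need not be $J$-invariant. By Theorem \ref{thm1}, compactness cannot be dropped from (i). Case (ii) removes both the constancy of $H$ and the topological hypothesis from the result of \cite{LU} on constant $s_C$. We do not settle the compact problem without any auxiliary hypothesis, even for constant $H<0$; Remark \ref{gap} shows where the argument stops.

\vspace{0.2cm}

The proof of Theorem \ref{thm2} builds on the method of Apostolov, Armstrong and Dr\u{a}ghici \cite{AAD}, which goes back to \cite{Arm}. Away from the zeros of the Nijenhuis tensor $N$, they split $TM$ into the \ka nullity of $J$ and its orthogonal complement. They then compute the curvature of these two line bundles in terms of the derivative of $N$, and compare the outcome with the Bianchi identity. Under their curvature hypothesis half of the derivative of $N$ vanishes, and the comparison can be made pointwise.

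In our situation no such vanishing is available, and two further steps are needed. First, we differentiate the second Bianchi identity once more and keep the component of the result along the \ka nullity. Second, we integrate against a power of $|N|$, whose exponent is chosen only at the end, as in the work of Gidas and Spruck \cite{GS} on semilinear equations. This gives three integral formulae (Proposition \ref{main}), related in spirit to that of Sekigawa \cite{Se}. In each case of Theorem \ref{thm2}, a combination of them has positive integrand.

Section 2 contains the curvature identities. Theorem \ref{thm1} is proved in Section 3. The integral formulae are derived in Section 4 and applied in Section 5.

\section{The Hermitian curvature of an almost \ka 4-manifold}

\subsection{The canonical connection and the Nijenhuis tensor}

Let $\eta^1,\eta^2$ be a local unitary coframe of $(1,0)$-forms, so that $\Om=i\,\eta^k\wedge\bar\eta^k$. Repeated indices are summed, and $\ep_{jk}$ is skew with $\ep_{12}=1$. We abbreviate $\eta^{12}=\eta^1\wedge\eta^2$ and $\eta^{k\bar l}=\eta^k\wedge\bar\eta^l$.

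On an almost \ka manifold, $\na$ is the unique unitary connection whose torsion is of type $(0,2)$, see \cite{Ga}. Its skew-Hermitian connection matrix $\omega$ thus satisfies
\begin{equation}\label{str}
d\eta^i+\omega^i_j\wedge\eta^j=N^i\,\bar\eta^{12},
\end{equation}
where $N$ is a constant multiple of the Nijenhuis tensor. We put
$$n_j=\overline{N^j},\qquad u=n_jN^j,\qquad m^i_j=N^in_j .$$
Then $n$ is a section of $\Lambda^{1,0}\otimes K$, where $K$ is the canonical bundle, and $J$ is integrable exactly when $u=0$.

The components of $\na A$ along $\eta^k$ and $\bar\eta^k$ are written $\na_kA$ and $\na_{\bar k}A$. Iterated symbols denote higher covariant derivatives, and $\square=\na_{\bar k}\na_k$. Set
$$p^i_j=\na_{\bar i}n_j,\qquad Q^i_j=\na_jN^i=\overline{p^j_i},\qquad \tau=p^k_k .$$
Differentiating (\ref{str}), we find that the curvature $\Theta=d\omega+\omega\wedge\omega$ has the form
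\begin{equation}\label{Theta}
\Theta^i_j=R^i_{jk\bar l}\,\eta^{k\bar l}-p^i_j\,\eta^{12}+Q^i_j\,\bar\eta^{12},
\end{equation}
where
\begin{equation}\label{B1}
\ep_{jk}R^i_{jk\bar l}=\ep_{jl}\,n_jN^i,\qquad \overline{R^i_{jk\bar l}}=R^j_{il\bar k}.
\end{equation}
For any tensor $A$, the Ricci identities read
\begin{equation}\label{ricci}
[\na_k,\na_{\bar l}]A=R_{k\bar l}\cdot A,\qquad [\na_{\bar1},\na_{\bar2}]A=Q\cdot A-N^k\na_kA .
\end{equation}
For a $(1,0)$-form $V=V_k\eta^k$ we define $\dv V=\re\na_{\bar k}V_k$. Applying Stokes' theorem to $V\wedge\Om$ shows that $\int\dv V=0$ when $V$ has compact support.

\subsection{The Ricci form and the Weyl tensor}

The Chern form of $\na$ is the closed form $\gamma=i\,\Theta^k_k$. Its $(1,1)$-part is $\rho=i\rho_{k\bar l}\,\eta^{k\bar l}$, where $\rho_{k\bar l}=R^j_{jk\bar l}$, and $s_C=\rho_{k\bar k}$. If $s$ is the Riemannian scalar curvature, the standard relations between the scalar curvatures (see \cite{AAD,LU}) become
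\begin{equation}\label{scal}
s^*+s=4s_C,\qquad s^*-s=8u .
\end{equation}
The $J$-anti-invariant part of $\gamma$ equals that of the star-Ricci form, and it vanishes if and only if $\Om$ is an eigenform of $W$ \cite[Sections 2.2 and 2.3]{AAD}. In that case $\rho=\gamma$ is closed.

The right-hand side of (\ref{str}) can be written as $\ep_{ij}(N^k\bar\eta^k)\wedge\bar\eta^j$. Hence the $J$-anti-linear part of the Levi-Civita connection form is $-\ep_{ij}N^k\bar\eta^k$. We use two consequences of this. First, the {\it \ka nullity} ${\mathcal D}=\{X: D^g_XJ=0\}$ is the kernel of $n_k\eta^k$. Second, the $(0,2)$-part of the covariant exterior derivative of $N^k\bar\eta^k$ is, up to a constant, the component of the Riemann tensor in $\Lambda^{0,2}\otimes\Lambda^{0,2}$. This component is $W_3^+$, so that
\begin{equation}\label{W3}
W_3^+=0\iff \na_1n_2=\na_2n_1 .
\end{equation}

\subsection{Pointwise constant holomorphic sectional curvature}

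The Hermitian holomorphic sectional curvature in the direction of a unit $(1,0)$-vector $X$ is $R^i_{jk\bar l}X^j\bar X^iX^k\bar X^l$. The following is a form of the algebraic description in \cite{LU}.

\begin{Lemma}\label{lem1}
If the Hermitian holomorphic sectional curvature is pointwise constant and equal to $H$, then
\begin{equation}\label{R}
R^i_{jk\bar l}=\Big(\frac H2+\frac u4\Big)\delta_{ij}\delta_{kl}+\Big(\frac H2-\frac u4\Big)\delta_{jl}\delta_{ik}+\frac12\big(m^i_j\delta_{kl}-\delta_{ij}m^l_k\big).
\end{equation}
In particular,
\begin{equation}\label{rho}
\rho_{k\bar l}=\Big(\frac{3H}2+\frac{3u}4\Big)\delta_{kl}-m^l_k,\qquad s_C=3H+\frac u2,\qquad s^*=6H+5u .
\end{equation}
\end{Lemma}

\begin{proof}
The right-hand side of (\ref{R}) has holomorphic sectional curvature $H$. It also satisfies (\ref{B1}), because $\ep_{ik}n_kN^l=u\,\ep_{il}-\ep_{jl}n_jN^i$. The difference of the two sides is therefore symmetric in $j,k$ and in $i,l$, and has zero holomorphic sectional curvature. By polarization it vanishes. Taking traces and using (\ref{scal}) gives (\ref{rho}).
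\end{proof}

\subsection{The differential Bianchi identity and its derivative}

By (\ref{str}) and (\ref{Theta}), the $(2,1)$-part of $d^\na\Theta=0$ is
\begin{equation}\label{B2}
\na_{\bar l}\,p^i_j=\ep_{ak}\na_aR^i_{jk\bar l}+\ep_{al}\,n_aQ^i_j .
\end{equation}
This determines all the $(0,1)$-derivatives of $p$, and so has an integrability condition.

\begin{Lemma}\label{lem2}
If the Hermitian holomorphic sectional curvature is pointwise constant, then
\begin{equation}\label{B3}
\begin{split}
0={}&\Big(\square H-\frac12\big(\square u-\na_{\bar k}\na_lm^l_k\big)\Big)\delta_{ij}-\frac12\na_{\bar i}\na_jH+\frac14\na_{\bar i}\na_ju+\frac12\square m^i_j\\
&+N^k\na_kp^i_j+n_k\na_{\bar k}Q^i_j-[Q,p]^i_j+\bar\tau p^i_j+\tau Q^i_j .
\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
Apply $\ep_{bl}\na_{\bar b}$ to (\ref{B2}). Since $p$ is a section of ${\rm End}(T^{1,0})\otimes K$, by (\ref{ricci}) the left-hand side becomes
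$$[Q,p]^i_j-\bar\tau p^i_j-N^k\na_kp^i_j .$$
Since $\ep_{bl}\ep_{ak}=\delta_{ab}\delta_{kl}-\delta_{bk}\delta_{al}$, the right-hand side becomes
$$\square R^i_{jk\bar k}-\na_{\bar k}\na_lR^i_{jk\bar l}+\tau Q^i_j+n_k\na_{\bar k}Q^i_j .$$
By (\ref{R}), the first two terms here add up to the first line of (\ref{B3}).
\end{proof}

\section{The example: proof of Theorem \ref{thm1}}

We compute with a positive integer parameter $q$. On ${\mathbb C}^*\times{\mathbb C}$ let
\begin{equation}\label{family}
g=|d\zeta|^2+|\zeta|^{2q}|dw|^2,\qquad\Om=\re(\zeta^q\,d\zeta\wedge dw).
\end{equation}
The form $\Om$ is closed. The metric is locally conformally flat, because
$$g=|\zeta|^{2q}\big(|\zeta^{-q}d\zeta|^2+|dw|^2\big).$$
Write $\zeta=\varrho e^{i\theta}$ and define an orthonormal coframe by
$$e^0=d\varrho,\qquad e^2=\varrho\,d\theta,\qquad e^3+ie^1=\varrho^qe^{i(q+1)\theta}dw .$$
Then $\Om=e^1\wedge e^2+e^0\wedge e^3$. Thus $(g,\Om)$ is almost K\"ahler, with unitary coframe
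$$\eta^1=(e^1+ie^2)/\sqrt2,\qquad \eta^2=(e^0+ie^3)/\sqrt2 .$$
Writing $e^{ab}=e^a\wedge e^b$, we have $de^0=0$ and
$$\varrho\,de^1=q\,e^{01}+(q+1)e^{23},\qquad \varrho\,de^2=e^{02},\qquad \varrho\,de^3=q\,e^{03}+(q+1)e^{12}.$$
In terms of $f=1/(\sqrt2\varrho)$, this gives $df=-f^2(\eta^2+\bar\eta^2)$ and
\begin{align*}
d\eta^1&=f\big(-(q+1)\eta^{12}+\bar\eta^1\wedge\eta^2-q\,\bar\eta^{12}\big),\\
d\eta^2&=-f\big((q+1)\eta^{1\bar1}+q\,\eta^{2\bar2}\big).
\end{align*}
Hence (\ref{str}) holds with $N^1=-qf$, $N^2=0$ and
$$\omega^1_1=0,\qquad\omega^2_2=qf(\eta^2-\bar\eta^2),\qquad\omega^1_2=-\overline{\omega^2_1}=f\big((q+1)\eta^1-\bar\eta^1\big).$$
In particular $N$ vanishes nowhere. The curvature is
\begin{align*}
\Theta^1_1&=-q(q+2)f^2\,\eta^{1\bar1},\\
\Theta^2_2&=-f^2\big(q^2\eta^{1\bar1}+2q(q-1)\eta^{2\bar2}\big),\\
\Theta^1_2=-\overline{\Theta^2_1}&=f^2\big(q\,\eta^{12}-q^2\eta^{1\bar2}-q(q-1)\bar\eta^{12}\big).
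\end{align*}
The trace of $\Theta$ is of type $(1,1)$, so $\rho=\gamma$ is closed. For a unit vector $X$, the Hermitian holomorphic sectional curvature is
\begin{multline*}
-f^2\big(q(q+2)|X^1|^4+3q^2|X^1|^2|X^2|^2+2q(q-1)|X^2|^4\big)\\
=-f^2\big(2q(q-1)+q(4-q)|X^1|^2\big).
\end{multline*}
This is independent of $X$ exactly when $q=4$, and then it equals $-24f^2=-12/|\zeta|^2$. Theorem \ref{thm1} follows. \qed

\begin{rem}
Conformally flat strictly almost \ka metrics have been known at least since \cite{CDDHO}. The point of (\ref{ex}) is the choice of exponent.
\end{rem}

\section{The \ka nullity and three integral formulae}

In this section $M$ is compact and has pointwise constant Hermitian holomorphic sectional curvature $H$. Let $U$ be the open set where $u>0$. For complex numbers $a,b$ we write $\la a,b\ra=\re(a\bar b)$. For $(1,0)$-forms we write $V\cdot V'=\la V_1,V'_1\ra+\la V_2,V'_2\ra$.

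\subsection{The derivative of the Nijenhuis tensor in an adapted frame}

On $U$ we use only coframes in which $n_1=r:=\sqrt u$ and $n_2=0$. The second vector of the dual frame then spans the $(1,0)$-part of ${\mathcal D}$. We name the eight components of $\na n$ as follows:
\begin{equation}\label{comp}
\begin{split}
\na n_1&=r\,(x_1\eta^1+x_2\eta^2+\bar y_1\bar\eta^1+\bar y_2\bar\eta^2),\\
\na n_2&=r\,(z_2\eta^1+\sigma\eta^2+t\,\bar\eta^1+\bar z_1\bar\eta^2).
\end{split}
\end{equation}
Let $x=x_k\eta^k$, and define $y$ and $z$ in the same way. Put
$$\ell=\partial\log u=x+y,\qquad h=\partial H/u .$$
Note that $\bar\tau=r(y_1+z_1)$, and that
\begin{equation}\label{inv}
\begin{split}
N^j\na_kn_j&=u\,x_k,\qquad\qquad\qquad\quad\ \ \, n_j\na_kN^j=u\,y_k,\\
(N^j\na_jn_k)\eta^k&=u(x_1\eta^1+z_2\eta^2),\qquad \bar\tau\,n_k\eta^k=u(y_1+z_1)\eta^1 .
\end{split}
\end{equation}
It follows that $x,y,z$, as well as their components along ${\mathcal D}$ and ${\mathcal D}^\perp$, are well-defined $(1,0)$-forms on $U$. All the quantities $x_k,y_k,z_k,\sigma,t$ are $O(u^{-1/2})$.

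The projection of $(1,0)$-forms onto the line spanned by $\eta^1$ is $\pi=m/u$. By (\ref{comp}), $\na\pi^1_2=\na n_2/r$, $\na\pi^2_1$ is its conjugate, and the diagonal entries of $\na\pi$ vanish. Hence, for any $(1,0)$-form $V$ on $U$,
\begin{equation}\label{proj}
\dv(V_1\eta^1)=\re\na_{\bar1}V_1+z\cdot V,\qquad \dv(V_2\eta^2)=\re\na_{\bar2}V_2-z\cdot V .
\end{equation}
Here $\na_{\bar k}V_l$ denotes a component of the tensor $\na V$.

Only three second derivatives of $n$ will appear. They are
$$\xi_1=\frac{\re\na_1\na_{\bar1}n_1}r,\qquad\xi_2=\frac{\re\na_2\na_{\bar2}n_1}r,\qquad\xi_3=\frac{\re\na_1\na_{\bar2}n_2}r .$$
By (\ref{ricci}),
$$\na_{\bar l}\na_kn_j-\na_k\na_{\bar l}n_j=R^a_{jk\bar l}\,n_a+\rho_{k\bar l}\,n_j .$$
By Lemma \ref{lem1}, reversing the order of differentiation in $\xi_a$ therefore replaces it by $\xi_a+c_a$, where
\begin{equation}\label{c}
c_1=\frac{5H}2-\frac u4,\qquad c_2=2H+\frac{3u}2,\qquad c_3=\frac H2-\frac u4 .
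\end{equation}

\begin{Lemma}\label{lem3}
On $U$ we have
\begin{align}
\dv(x-y)&=c_1+c_2+|\sigma|^2-|t|^2-|z_1|^2+|z_2|^2,\label{d1}\\
\dv(z_1\eta^1)&=\xi_3-|t|^2+|z_1|^2-\la x_1,z_1\ra-\la y_2,z_2\ra,\label{d2}\\
\dv(z_2\eta^2)&=\xi_3+c_3+|\sigma|^2-|z_2|^2-\la x_1,z_1\ra-\la y_2,z_2\ra.\label{d3}
\end{align}
\end{Lemma}

\begin{proof}
Differentiating the first line of (\ref{inv}) and using $\partial u=u(x+y)$, we get
\begin{align*}
\re\na_{\bar1}x_1&=\xi_1+c_1+|z_2|^2-\la x_1,y_1\ra,&\re\na_{\bar1}y_1&=\xi_1+|t|^2-\la x_1,y_1\ra,\\
\re\na_{\bar2}x_2&=\xi_2+c_2+|\sigma|^2-\la x_2,y_2\ra,&\re\na_{\bar2}y_2&=\xi_2+|z_1|^2-\la x_2,y_2\ra.
\end{align*}
This gives (\ref{d1}). The second line of (\ref{inv}) yields in the same way
\begin{align*}
\dv\big((y_1+z_1)\eta^1\big)&=\xi_1+\xi_3+|y_1+z_1|^2-\la\ell_1,y_1+z_1\ra,\\
\dv(x_1\eta^1+z_2\eta^2)&=\xi_1+\xi_3+c_1+c_3+|x_1|^2+|\sigma|^2+2\la x_2,z_2\ra\\
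&\qquad-\la\ell_1,x_1\ra-\la\ell_2,z_2\ra .
\end{align*}
Subtracting $\dv(y_1\eta^1)$ and $\dv(x_1\eta^1)$ respectively, as computed by (\ref{proj}), we obtain (\ref{d2}) and (\ref{d3}).
\end{proof}

Formula (\ref{d1}) plays the role of the trace of the relation, in \cite{AAD}, between the Chern forms of $J$ and of the opposite almost complex structure. In the setting of that paper $p$ vanishes, so that $y$, $z_1$ and $t$ are all zero.

\begin{Lemma}\label{lem4}
Define a $(1,0)$-form $v$ on $U$ by
\begin{equation}\label{v}
v_1=\frac32h_1+\frac34\ell_1+z_1,\qquad v_2=\frac32h_2-\frac14\ell_2+z_2 .
\end{equation}
Then $d\rho=0$ on $U$ if and only if $v=0$. Moreover,
\begin{equation}\label{dtau}
\na_{\bar1}\tau=-u\,v_2,\qquad\na_{\bar2}\tau=u\,(v_1+y_1+z_1).
\end{equation}
\end{Lemma}

\begin{proof}
By (\ref{comp}), $\na_1m^1_2=uz_2$, $\na_2m^2_1=uz_1$, $\na m^1_1=du$ and $\na m^2_2=0$. So (\ref{rho}) gives
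$$\ep_{ak}\na_a\rho_{k\bar1}=-u\,v_2,\qquad \ep_{ak}\na_a\rho_{k\bar2}=u\,v_1 .$$
Up to a factor $i$, these are the components of the $(2,1)$-part of the real 3-form $d\rho$. This proves the first claim. The trace of (\ref{B2}) gives (\ref{dtau}).
\end{proof}

\subsection{Integration against a power of the Nijenhuis tensor}

Fix a real number $\alpha>1$. For functions on $U$ which are $O(u^{-1})$, we write
$$F\equiv F'\quad\text{ if }\quad\int_Uu^\alpha(F-F')\,d\mu=0 .$$
Let $V$ be a smooth $(1,0)$-form on $U$ with $V=O(u^{-1/2})$ and $\dv V=O(u^{-1})$. Then
\begin{equation}\label{parts}
\dv V\equiv-\alpha\,\ell\cdot V .
\end{equation}
To see this, choose a smooth function $\chi$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. The divergence of the compactly supported form $\chi(u/\epsilon)u^\alpha V$ has integral zero. The term containing $\chi'$ is uniformly $O(\epsilon^{\alpha-1})$, and the remaining terms are bounded. Letting $\epsilon\to0$ gives (\ref{parts}). No information about the zero set of $N$ is needed.

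\begin{prop}\label{main}
Suppose that $h=O(u^{-1/2})$ on $U$, and let $\alpha>1$. Then $P\equiv E\equiv S\equiv0$, where
\begin{align*}
P={}&\frac72u-8|\sigma|^2-10|t|^2+8|z_1|^2+10|z_2|^2\\
&+\alpha\big(\ell\cdot\ell-2\,\ell\cdot y+9\la\ell_1,z_1\ra-9\la\ell_2,z_2\ra\big),\\[3pt]
E={}&\frac12|\sigma|^2+\frac32|t|^2+\frac12z\cdot z+|y_2|^2+2\la y_2,z_2\ra+\frac{3-2\alpha}4\,\ell\cdot z-\frac12h\cdot z\\
&+(\alpha-1)\Big(\frac14|\ell_2|^2-2\la\ell_1,z_1\ra-\la\ell_1,h_1\ra-\frac12\la\ell_2,h_2\ra\Big),\\[3pt]
S={}&\ell\cdot v+2\la\ell_1,y_1+z_1\ra .
\end{align*}
\end{prop}

\begin{proof}
{\it The formula for $P$.} Apply (\ref{parts}) to $x-y=\ell-2y$ and to $z_2\eta^2-z_1\eta^1$. By Lemma \ref{lem3},
\begin{align*}
0&\equiv c_1+c_2+|\sigma|^2-|t|^2-|z_1|^2+|z_2|^2+\alpha(\ell\cdot\ell-2\,\ell\cdot y),\\
0&\equiv c_3+|\sigma|^2+|t|^2-|z_1|^2-|z_2|^2+\alpha\big(\la\ell_2,z_2\ra-\la\ell_1,z_1\ra\big).
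\end{align*}
Subtract nine times the second relation from the first. By (\ref{c}), $c_1+c_2-9c_3=\frac72u$. Thus $H$ drops out and we obtain $P\equiv0$.

\vspace{0.2cm}
{\it The formula for $E$.} Take the real part of (\ref{B3}) with $i=j=2$, and divide by $u$. We treat the terms in turn.

For $V$ as in (\ref{parts}), the relations (\ref{proj}) and (\ref{parts}) give
$$\frac{\dv(uV)}u\equiv(1-\alpha)\,\ell\cdot V,\qquad\frac{\re\na_{\bar2}(uV)_2}u\equiv z\cdot V+(1-\alpha)\la\ell_2,V_2\ra .$$
With $V=h$ and $V=\ell$ we obtain
\begin{align*}
\frac1u\Big(\square H-\frac12\na_{\bar2}\na_2H\Big)&\equiv(1-\alpha)\Big(\la\ell_1,h_1\ra+\frac12\la\ell_2,h_2\ra\Big)-\frac12h\cdot z,\\
\frac1{4u}\na_{\bar2}\na_2u&\equiv\frac14\,\ell\cdot z+\frac{1-\alpha}4|\ell_2|^2 .
\end{align*}
Next, $\na_lm^l_k=\bar\tau n_k+N^l\na_ln_k$. By (\ref{inv}), it follows that
$$\partial u-(\na_lm^l_k)\eta^k=u(\ell_2\eta^2-z),$$
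and hence
$$-\frac1{2u}\re\big(\square u-\na_{\bar k}\na_lm^l_k\big)\equiv\frac{\alpha-1}2\big(|\ell_2|^2-\ell\cdot z\big).$$
Since $n_2=0$, we have pointwise
$$\frac1{2u}\square m^2_2=\frac12\big(|\sigma|^2+|t|^2+z\cdot z\big).$$
Finally, the second line of (\ref{B3}) contributes
$$2\xi_3-|t|^2+|y_2|^2+2\la z_1,y_1+z_1\ra .$$
By (\ref{d2}) and (\ref{parts}),
$$\xi_3\equiv|t|^2-|z_1|^2+\la x_1,z_1\ra+\la y_2,z_2\ra-\alpha\la\ell_1,z_1\ra .$$
So this last contribution is equivalent to
$$|t|^2+|y_2|^2+2\la y_2,z_2\ra+2(1-\alpha)\la\ell_1,z_1\ra .$$
The five contributions add up to $E$.

\vspace{0.2cm}
{\it The formula for $S$.} For $\epsilon>0$ let $\phi=(u+\epsilon)^{\alpha-1}$. Since $\tau$ is a section of $K$, the components $V_k=\ep_{kl}\,\tau\,\na_{\bar l}\phi$ define a smooth $(1,0)$-form on $M$. By (\ref{ricci}),
$$\na_{\bar k}V_k=\na_{\bar1}\tau\,\na_{\bar2}\phi-\na_{\bar2}\tau\,\na_{\bar1}\phi-\tau N^k\na_k\phi .$$
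This vanishes outside $U$, where $du=0$. On $U$, by (\ref{dtau}), its real part is
$$-(\alpha-1)(u+\epsilon)^{\alpha-2}u^2S .$$
Integrate over $M$ and let $\epsilon\to0$. Dominated convergence gives $S\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Suppose that $J$ is not integrable, so that $U$ is non-empty. In each of the four cases, $h$ will be a linear expression in the components of $\ell$ and $z$. Hence Proposition \ref{main} applies. We shall choose $\alpha>1$ and $c>0$ such that
\begin{equation}\label{goal}
F:=cE+P+\alpha S\ \ge\ \frac72u\qquad\text{on }U .
\end{equation}
Since $F\equiv0$, this gives $\int_Uu^{\alpha+1}d\mu\le0$, a contradiction. The coefficient of $S$ is chosen to cancel the term $\la\ell_1,y_1\ra$ of $P$, so that $F$ does not involve $y_1$.

We use the notation
$$[A,B,C]_k=A|\ell_k|^2+B\la\ell_k,z_k\ra+C|z_k|^2\qquad(k=1,2).$$
This form is non-negative if $A,C>0$ and $B^2<4AC$.

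\vspace{0.2cm}
\noindent{\it Case {\rm(i)}.} By Lemma \ref{lem4} we have $v=0$, that is,
$$h_1=-\frac12\ell_1-\frac23z_1,\qquad h_2=\frac16\ell_2-\frac23z_2 .$$
Take $\alpha=\frac32$. Then $S=2\la\ell_1,y_1+z_1\ra$ and
$$E=\frac12|\sigma|^2+\frac32|t|^2+\Big[\frac14,-\frac5{12},\frac56\Big]_1+\Big[\frac1{12},\frac1{12},\frac56\Big]_2+|y_2|^2+2\la y_2,z_2\ra .$$
With $c=24$ we get
\begin{equation*}
\begin{split}
F={}&\frac72u+4|\sigma|^2+26|t|^2+24\Big|y_2+z_2-\frac{\ell_2}{16}\Big|^2\\
&+\Big[\frac{15}2,\frac{13}2,28\Big]_1+\Big[\frac{109}{32},-\frac{17}2,6\Big]_2 .
\end{split}
\end{equation*}
Since $\frac{169}4<840$ and $\frac{289}4<\frac{327}4$, the inequality (\ref{goal}) holds.

\vspace{0.2cm}
In the other three cases, (\ref{rho}) shows that $h=j\ell$ for a constant $j$. Namely, $j=-\frac16$ in (ii), $j=-\frac56$ in (iii), and $j=0$ in (iv). By (\ref{v}),
$$S=\Big[\frac34+\frac{3j}2,\,3,\,0\Big]_1+\Big[-\frac14+\frac{3j}2,\,1,\,0\Big]_2+2\la\ell_1,y_1\ra .$$
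Take $c=16$. The terms in $|\sigma|^2$ cancel, and
\begin{equation}\label{F}
F=\frac72u+14|t|^2+16\Big|y_2+z_2-\frac{\alpha}{16}\ell_2\Big|^2+[A_1,B_1,16]_1+[A_2,B_2,2]_2,
\end{equation}
where
\begin{align*}
A_1&=\frac{7\alpha}4+j\Big(16-\frac{29\alpha}2\Big),&B_1&=44-28\alpha-8j,\\
A_2&=\frac{19\alpha}4-4-\frac{\alpha^2}{16}+j\Big(8-\frac{13\alpha}2\Big),&B_2&=12-14\alpha-8j .
\end{align*}

\vspace{0.2cm}
\noindent{\it Case {\rm(ii)}.} Take $\alpha=\frac65$. The last two terms of (\ref{F}) are
$$\Big[\frac73,\frac{176}{15},16\Big]_1+\Big[\frac{473}{300},-\frac{52}{15},2\Big]_2 .$$
Both are non-negative, because $\frac{30976}{225}<\frac{33600}{225}$ and $\frac{2704}{225}<\frac{2838}{225}$.

\vspace{0.2cm}
\noindent{\it Case {\rm(iii)}.} Take $\alpha=\frac32$. The last two terms of (\ref{F}) are
$$\Big[\frac{89}{12},\frac{26}3,16\Big]_1+\Big[\frac{853}{192},-\frac73,2\Big]_2 .$$
Both are non-negative, because $\frac{676}9<\frac{1424}3$ and $\frac{49}9<\frac{853}{24}$.

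\vspace{0.2cm}
\noindent{\it Case {\rm(iv)}.} Take $\alpha=\frac32$. By (\ref{W3}) and (\ref{comp}) we have $x_2=z_2$, so that $y_2+z_2=\ell_2$. The third term of (\ref{F}) is then $\frac{841}{64}|\ell_2|^2$, while $A_2=\frac{191}{64}$. Hence
$$F=\frac72u+14|t|^2+\Big[\frac{21}8,2,16\Big]_1+\Big[\frac{129}8,-9,2\Big]_2 .$$
Since $4<168$ and $81<129$, the inequality (\ref{goal}) holds again.

\vspace{0.2cm}
Thus $J$ is integrable in every case. Then $\na=D^g$, and the classical Schur theorem shows that $H$ is constant. \qed

\begin{rem}\label{gap}
Suppose only that $H$ is constant. Then (\ref{F}) holds with $j=0$. The form $[A_1,B_1,16]_1$ is indefinite for $1<\alpha\le1.16$, whereas $[A_2,B_2,2]_2$ is indefinite for $\alpha\ge1.06$. So no exponent makes both non-negative, and this combination does not decide the case $H<0$. Together with \cite{LU}, Theorem \ref{thm2} does restrict a compact strictly almost \ka example with constant $H<0$. Its Ricci tensor could not be $J$-invariant, $\Om$ could not be an eigenform of $W$, $W_3^+$ could not vanish identically, and none of $s$, $s^*$, $s_C$ could be constant.
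\end{rem}

\begin{thebibliography}{99}

\bibitem{AAD} V. Apostolov, J. Armstrong and T. Dr\u{a}ghici, {\it Local models and integrability of certain almost K\"ahler 4-manifolds}, Math. Ann. {\bf 323} (2002), 633--666; arXiv:math/0109098.

\bibitem{ADM} V. Apostolov, J. Davidov and O. Mu\v{s}karov, {\it Compact self-dual Hermitian surfaces}, Trans. Amer. Math. Soc. {\bf 348} (1996), 3051--3063.

\bibitem{Arm} J. Armstrong, {\it An ansatz for almost-K\"ahler, Einstein 4-manifolds}, J. reine angew. Math. {\bf 542} (2002), 53--84.

\bibitem{BG} A. Balas and P. Gauduchon, {\it Any Hermitian metric of constant non-positive (Hermitian) holomorphic sectional curvature on a compact complex surface is K\"ahler}, Math. Z. {\bf 190} (1985), 39--43.

\bibitem{CDDHO} D. Catalano, F. Defever, R. Deszcz, M. Hotlo\'s and Z. Olszak, {\it A note on almost K\"ahler manifolds}, Abh. Math. Sem. Univ. Hamburg {\bf 69} (1999), 59--65.

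\bibitem{Ga} P. Gauduchon, {\it Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) {\bf 11} (1997), suppl. fasc. 2, 257--288.

\bibitem{GS} B. Gidas and J. Spruck, {\it Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. {\bf 34} (1981), 525--598.

\bibitem{GV} A. Gray and L. Vanhecke, {\it Almost Hermitian manifolds with constant holomorphic sectional curvature}, \v{C}asopis P\v{e}st. Mat. {\bf 104} (1979), 170--179.

\bibitem{Kim} I. Kim, {\it Self-dual almost-K\"ahler four manifolds}, arXiv:2311.17672.

\bibitem{LU} M. Lejmi and M. Upmeier, {\it Closed almost K\"ahler 4-manifolds of constant non-negative Hermitian holomorphic sectional curvature are K\"ahler}, Tohoku Math. J. (2) {\bf 72} (2020), 581--594; arXiv:1709.05210.

\bibitem{LV} M. Lejmi and L. Vezzoni, {\it 4-dimensional almost-K\"ahler Lie algebras of constant Hermitian holomorphic sectional curvature are K\"ahler}, J. Lie Theory {\bf 29} (2019), 181--190.

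\bibitem{Sato} T. Sato, {\it An example of an almost K\"ahler manifold with pointwise constant holomorphic sectional curvature}, Tokyo J. Math. {\bf 23} (2000), 387--401.

\bibitem{Se} K. Sekigawa, {\it On some compact Einstein almost K\"ahler manifolds}, J. Math. Soc. Japan {\bf 39} (1987), 677--684.

\end{thebibliography}
\end{document}
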